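\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\bc}{\mathbf c}
\newcommand{\bs}{\mathbf s}
\newcommand{\Hc}{\mathbb H_{\bc}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\pto}{\rightsquigarrow}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Directed paths in the $T$-graph]{Directed paths in the $T$-graph of
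the Hilbert scheme of points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hering and Maclagan gave a combinatorial condition that two monomial ideals
must satisfy to be adjacent in the $T$-graph of a multigraded Hilbert scheme.
For ideals in two variables we give a new necessary condition which, over
every algebraically closed field, is also sufficient up to subdivision: it
holds exactly when the two ideals are joined by a directed path. In
particular, the partial order generated by the edges does not depend on the
characteristic. We also bound the dimension of every component of an
edge-scheme from below by a distance between partitions. Examples show that
the arrow maps of Hering and Maclagan do not guarantee a directed path, and
that in three variables the existence of a directed path depends on the
characteristic.
\end{abstract}

\maketitle

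\section{Introduction}

Two partitions of $d$ are adjacent in the $T$-graph of $\Hilb^d(\mathbb A^2)$
when their monomial ideals are the two limits of a one-dimensional orbit of
the torus $T=(K^*)^2$. The vertices of this graph are combinatorial, but an
edge is a solution of a system of polynomial equations, and its existence can
depend on the field $K$. In this paper we show that over an algebraically
closed field the existence of a \emph{directed path} between two vertices is
a purely combinatorial question.

Let $S=K[x,y]$ be graded by $\ZZ^2/\ZZ\bc$, where $\bc=(\beta,-\alpha)$ with
$\alpha,\beta>0$, and set $r=x^\beta y^{-\alpha}$. We write $\Hc(H)$ for the
multigraded Hilbert scheme \cite{HS} of homogeneous ideals $I$ such that $S/I$
has Hilbert function $H$. Every edge in the $T$-graph of a multigraded Hilbert
scheme in two variables comes from some $\Hc(H)$, and one may take $H$ to have
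finite support \cite[Corollary 2.6 and Theorem 1.1]{HM}. We assume this
throughout. Let $\prec$ and $\prec^{\opp}$ be the lexicographic orders with
$x\prec y$ and $y\prec^{\opp}x$. The \emph{edge-scheme} $E(M,N)$ of two
distinct monomial ideals consists of the $I\in\Hc(H)$ with $\inn_\prec I=M$
and $\inn_{\prec^{\opp}}I=N$. There is an \emph{edge from $M$ to $N$} if
$E(M,N)$ has a $K$-point.

The study of this graph goes back to Altmann and Sturmfels \cite{AS}, who gave
an algorithm for the edge-schemes and asked how the graph depends on $K$. The
main theorem of Hering and Maclagan \cite[Theorem 1.3]{HM} is a necessary
condition for an edge. An \emph{arrow map} from $M$ to $N$ is a bijection $f$
between their sets of monomials, of the form $f(m)=mr^{\ell(m)}$ with
$\ell(m)\geq0$, such that $\ell(m')\leq\ell(m)$ whenever $m\mid m'$ or
$f(m)\mid f(m')$. Their theorem states that an edge from $M$ to $N$ yields an
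arrow map from $M$ to $N$, and one from $(\mathfrak q:M)$ to $(\mathfrak q:N)$
for every $\mathfrak q=\langle x^{r_1},y^{r_2}\rangle\subseteq M\cap N$. It
builds on necessary conditions of Yam\'eogo \cite{Yameogo} and Evain
\cite{Evain} for the closure of one Gr\"obner cell to meet another. In the
other direction, edges have been constructed for special pairs. Silversmith
\cite{Silversmith} treated $\langle x^a,y^b\rangle$ and
$\langle x^b,y^a\rangle$, and Maclagan and Silversmith \cite{MS} joined the two
extreme monomial ideals of each $\Hc(H)$ over every infinite field.

Our main result is a necessary condition that comes with a converse. It uses
the following definition, in which $[m]=\{1,\dots,m\}$.

\begin{definition}\label{d:step}
Let $\bs=(s_1,\dots,s_m)$ be a word in the letters $1,\dots,k-1$, and let
$\sigma_i$ be the transposition $(s_i,s_i+1)$ of $[k]$. A \emph{tour} is a
subset $P\subseteq[m]$ such that the ordered product $\prod_{i\in P}\sigma_i$
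is a $k$-cycle. It determines unique permutations $u_i=u_i^P$ of $[k]$, for
$0\leq i\leq m$, with
\begin{equation}\label{e:tour}
\begin{gathered}
u_i=u_{i-1}\sigma_i\ \text{ for }i\in P,\qquad
u_i=u_{i-1}\ \text{ for }i\notin P,\\
u_m(k)=k,\qquad u_0(j)=u_m(j)+1\ \text{ for }j<k.
\end{gathered}
\end{equation}
For tours $P,L$ contained in a set $W\subseteq[m]$, put
\begin{gather*}
D_W(P)=\{i\in W: u_i^P(s_i)>u_i^P(s_i+1)\},\qquad d_W(P)=|D_W(P)|,\\
b_W(P,L)=\prod_{i\in D_W(P)}\bigl(u_i^L(s_i)-u_i^P(s_i+1)\bigr).
\end{gather*}
A pair of tours $(P,Q)$ is a \emph{step} if the following hold for
$W=P\cup Q$:
\begin{enumerate}
\item the symmetric difference $P\sd Q$ has two elements;
\item $d_W(Q)=d_W(P)+1$;
\item the integer matrix $(b_W(L,L'))$ has nonzero determinant, where $L$
runs over the set $\cL$ of tours $L\subseteq W$ with $d_W(L)\leq d_W(P)$, and
$L'$ runs over $(\cL\setminus\{P\})\cup\{Q\}$.
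\end{enumerate}
\end{definition}

In Section \ref{s:word} we read off a word $\bs(H)$ from the values of $H$,
and attach a monomial ideal $\mu(P)\in\Hc(H)$ to each of its tours. Let
$\trianglerighteq$ be the reflexive and transitive relation on the monomial
ideals of $\Hc(H)$ generated by $\mu(P)\trianglerighteq\mu(Q)$ for all steps
$(P,Q)$. No field enters its definition.

\begin{theorem}\label{t:main}
The relation $\trianglerighteq$ is a partial order. Let $M$ and $N$ be
distinct monomial ideals in $\Hc(H)$.
\begin{enumerate}
\item If there is an edge from $M$ to $N$ over some field, then
$M\trianglerighteq N$.
\item If $M\trianglerighteq N$, then there is a directed path from $M$ to $N$
over every algebraically closed field.
\item If $M$ covers $N$ in this order, then over every algebraically closed
field there is an edge from $M$ to $N$, and $E(M,N)$ consists of finitely many
orbits.
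\end{enumerate}
\end{theorem}

Thus over an algebraically closed field the $T$-graph lies between the Hasse
diagram and the comparability graph of an explicit poset, and
$\trianglerighteq$ is the strongest transitive necessary condition for an
edge. The theorem also answers, up to transitive closure, the question from
\cite{AS} about the characteristic in two variables, and the weak incidence
problem of \cite{Yameogo,Evain}. Write
$C_\prec(M)=\{I\in\Hc(H):\inn_\prec I=M\}$.

\begin{corollary}\label{c:char}
Let $K$ be algebraically closed. The transitive closure and the transitive
reduction of the directed $T$-graph of $\Hc(H)$ do not depend on $K$. The
relation $\overline{C_\prec(M)}\cap C_\prec(N)\neq\emptyset$ has transitive
closure $\trianglerighteq$.
\end{corollary}

The proof also gives information about arbitrary edges. The \emph{boundary
word} of $M$ lists the south and east steps along the staircase of $M$,
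including the infinitely many steps along the two axes. A \emph{block
interchange} replaces a word $w_1w_2w_3w_4w_5$ by $w_1w_4w_3w_2w_5$, where
$w_2,w_3,w_4$ are finite. Let $\tau(M,N)$ be the least number of block
interchanges taking the boundary word of $M$ to that of $N$.

\begin{theorem}\label{t:dim}
Every irreducible component of $E(M,N)$ has dimension at least $\tau(M,N)$. In
particular, if $M$ covers $N$, then their boundary words differ by a single
block interchange.
\end{theorem}

Part (2) of Theorem \ref{t:main} fails over $\QQ$; see Example \ref{ex:Q}. Our
last result shows that arrow maps cannot take the place of $\trianglerighteq$,
and that no criterion independent of the field exists in three variables.

\begin{theorem}\label{t:sharp}
\begin{enumerate}
\item For $\bc=(3,-2)$ there are monomial ideals $M,N$ in some $\Hc(H)$ that
satisfy both conditions of \cite[Theorem 1.3]{HM}, but not
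$M\trianglerighteq N$.
\item For every prime $p$ there are monomial ideals $M,N$ of finite colength
in some $\Hc(H)$ in three variables that are joined by an edge over every
field of characteristic $p$, and by no directed path in any other
characteristic.
\end{enumerate}
\end{theorem}

Theorem \ref{t:main} does not decide which comparable pairs other than covers
are edges. We also make no claim of efficiency, since the matrices in
Definition \ref{d:step} can be large.

The main difficulty is that opposite Gr\"obner cells need not meet in the
expected dimension, so that intersection theory on $\Hc(H)$ does not directly
detect the edges. We therefore cover $\Hc(H)$ by a variety of chains of flags.
There every orbit lies in a smooth subvariety in which the expected dimension
of its edge-scheme is positive (Lemma \ref{l:index}). For a cover the actual
dimension is one, so the intersection is proper, and equivariant Chow groups
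detect it in every characteristic.

\section{Reduction to an interpolation problem}

In this section we collect the facts we need about actions of $G=K^*$. From
here until Section \ref{s:examples} the field $K$ is algebraically closed.

\subsection{Background on directed paths}\label{s:paths}

Let $U=\bigoplus_jU_j$ be a finite-dimensional representation of $G$, and let
$\cX\subseteq\PP(U)$ be a closed invariant subset with finitely many fixed
points. For $\xi\in\cX$ let $\xi_0$ and $\xi_\infty$ be the limits of
$t\cdot\xi$ as $t\to0$ and $t\to\infty$. They are the components of $\xi$ of
lowest and of highest weight. For fixed points $P,Q$ put
\[
C^+(P)=\{\xi:\xi_0=P\},\quad C^-(Q)=\{\xi:\xi_\infty=Q\},
\]
and $E(P,Q)=C^+(P)\cap C^-(Q)$. These sets are locally closed and affine.

There is an edge from $P$ to $Q\neq P$ if $E(P,Q)\neq\emptyset$. We write
$P\pto Q$ if there is a directed path from $P$ to $Q$, possibly of length
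zero. A fixed point $P$ is a line in a weight space $U_{\wt(P)}$, and $\wt$
increases strictly along edges, so $\pto$ is a partial order. We call $(P,Q)$
a \emph{cover} if $P\pto Q$, $P\ne Q$, and no other fixed point lies between
them.

This applies to $\Hc(H)$, embedded in a product of Grassmannians. We let $t$
scale $mr^l$ by $t^l$, for one chosen monomial $m$ of each degree. Then
$I_0=\inn_\prec I$ and $I_\infty=\inn_{\prec^{\opp}}I$, so the two notions of
edge agree.

The first part of the next lemma is the familiar statement that orbits
degenerate to broken orbits; compare \cite[Proposition 3.1]{Totaro}.

\begin{lemma}\label{l:broken}
\begin{enumerate}
\item If a fixed point $L$ lies in $\overline{C^+(P)}$, then $P\pto L$. If it
lies in $\overline{C^-(Q)}$, then $L\pto Q$.
\item If $(P,Q)$ is a cover, then $E(P,Q)$ is a nonempty finite union of
orbits, and $\overline{C^+(P)}\cap\overline{C^-(Q)}=E(P,Q)\cup\{P,Q\}$.
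\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a $K[[\epsilon]]$-point $\eta=[\sum_j\eta_j]$ of $\cX$ with generic
point in $C^+(P)$ and closed point $L$. For $\eta_j\neq0$ let
$\bar\eta_j\in U_j$ be its coefficient of lowest order in $\epsilon$. Consider
the lower convex hull of the points $(j,\operatorname{ord}\eta_j)$. For a side
of slope $-\lambda$, the limit of $\epsilon^\lambda\cdot\eta$ as
$\epsilon\to0$ is the point $[\sum\bar\eta_j]\in\cX$, where the sum is over
the points on that side. So the vertices of the hull give fixed points
$[\bar\eta_j]$ that form a directed path from left to right. The leftmost
vertex gives $P$. As the closed point of $\eta$ is fixed, the least order is
attained for only one $j$, and this vertex gives $L$. The second claim is
symmetric.

(2) A path from $P$ to $Q$ must be a single edge, so $E(P,Q)\ne\emptyset$. Let
$Z=\overline{C^+(P)}\cap\overline{C^-(Q)}$. By (1) its only fixed points are
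$P$ and $Q$, so $Z=E(P,Q)\cup\{P,Q\}$. The coordinates along the lines $P$ and
$Q$ are two linear forms with no common zero on $Z$. Hence $\dim Z\leq1$.
\end{proof}

\subsection{Canonical classes}

Now let $\cX$ be smooth of pure dimension $n$, and let $d(P)$ be the number of
negative weights of $T_P\cX$. By \cite{BB}, the sets $C^+(P)$ and $C^-(P)$ are
affine spaces, tangent at $P$ to the positive and negative parts of $T_P\cX$,
of dimensions $n-d(P)$ and $d(P)$. The classes $[\overline{C^+(P)}]$ generate
the equivariant Chow ring $A^*_G(\cX)_\QQ$ as a module over
$A^*_G(\mathrm{pt})_\QQ=\QQ[t]$; see \cite[Section 3]{Brion}. Both results
hold in every characteristic.

A class of degree $e$ restricts at each fixed point to a rational multiple of
$t^e$, and so defines a rational-valued function on the fixed points. Let
$R^e$ be the space of these functions. The functions $\kappa_P$ below are, up
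to scalars, the algebraic form of the canonical classes of McDuff and Tolman
\cite{MT}; see also \cite{GT}.

\begin{proposition}\label{p:canonical}
Restriction to $\{L:d(L)\leq e\}$ identifies $R^e$ with the space of all
functions on this set. Let $\kappa_P\in R^{d(P)}$ have value $1$ at $P$ and
$0$ at every other $L$ with $d(L)\leq d(P)$.
\begin{enumerate}
\item If $\kappa_P(Q)\neq0$, then $P\pto Q$.
\item If $(P,Q)$ is a cover and $d(Q)=d(P)+1$, then $\kappa_P(Q)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\omega_L$ be the function of $[\overline{C^+(L)}]$. Up to sign,
$\omega_L(L)$ is the product of the negative weights at $L$, so it is nonzero.
By Lemma \ref{l:broken}, $\omega_L(L')=0$ unless $L\pto L'$. The $\omega_L$
with $d(L)\leq e$ span $R^e$, so this triangularity proves the first claim. It
also shows that a class vanishing at all fixed points is zero.

Write $\kappa_P=\sum a_L\omega_L$, with $d(L)\leq d(P)$. Suppose that
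$a_L\neq0$, and that $a_{L'}=0$ for all $L'\neq L$ with $L'\pto L$. Then
$\kappa_P(L)=a_L\omega_L(L)\neq0$, so $L=P$. It follows that $a_P\neq0$, and
that $P\pto L$ whenever $a_L\neq0$. This proves (1).

In the situation of (2) it also gives $\kappa_P(Q)=a_P\omega_P(Q)$. Consider
the class $\gamma=[\overline{C^+(P)}]\cdot[\overline{C^-(Q)}]$, of degree
$n-1$. By Lemma \ref{l:broken} the two subvarieties meet properly, in a
nonempty curve. The intersection multiplicities are positive
\cite[Proposition 8.2]{Fulton}, so for an equivariant hyperplane class $h$ the
ordinary degree of $h\gamma$ is positive. Normalize $h$ to vanish at $P$. Then
$h\gamma$ vanishes at every fixed point other than $Q$. It is therefore
nonzero at $Q$, and so is $\omega_P$.
\end{proof}

\section{Directed paths between tours}

In this section we prove the analogue of Theorem \ref{t:main} for a variety
whose fixed points are the tours of a word $\bs$.

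\subsection{Chains of flags}

Let $V$ have basis $e_1,\dots,e_k$, with $t\cdot e_l=t^le_l$. Put
$V'=\langle e_2,\dots,e_k\rangle$ and $V''=\langle e_1,\dots,e_{k-1}\rangle$,
and let $z\colon V''\to V'$ send $e_l$ to $e_{l+1}$. A \emph{chain of type
$\bs$} is a sequence $(F^0,\dots,F^m)$ of complete flags in $V$ with
$F^{i-1}_j=F^i_j$ for $j\neq s_i$. Here the subscript is the dimension. This
is the usual description of a Bott--Samelson variety \cite{Magyar}, except
that the first flag is not fixed.

\begin{definition}
Let $\cX(\bs)$ be the variety of chains of type $\bs$ with
\[
F^m_{k-1}=V''\qquad\text{and}\qquad F^0_j=zF^m_j\ \text{ for }j<k.
\]
The \emph{support} of a chain is $\{i:F^{i-1}\neq F^i\}$. For $W\subseteq[m]$
let $\cX_W\subseteq\cX(\bs)$ be the closed set of chains with support in $W$.
\end{definition}

The group $G$ acts on $\cX(\bs)$, since it commutes with $z$ up to scalars. A
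fixed point consists of flags $F^i_j=\langle e_{u_i(1)},\dots,e_{u_i(j)}\rangle$
whose permutations satisfy \eqref{e:tour} for some $P\subseteq[m]$. These
equations say that $u_0(k)=1$ and that $u_0$ conjugates
$\prod_{i\in P}\sigma_i$ to the cycle $l\mapsto l-1$ modulo $k$. They have a
solution exactly when $P$ is a tour, and the solution is then unique. We
identify fixed points with tours.

Note that $\cX_W$ is the variety of the subword indexed by $W$, and that its
fixed points are the tours contained in $W$. For such a tour put
\[
a_W(P)=|\{i\in W:u^P_{i-1}(s_i)<u^P_{i-1}(s_i+1)\}|.
\]

\begin{lemma}\label{l:smooth}
If $\cX_W$ is nonempty, it is smooth of pure dimension $|W|-k+1$. Its tangent
space at $P$ has $a_W(P)$ positive and $d_W(P)$ negative weights.
\end{lemma}

\begin{proof}
We may assume that $W=[m]$. The chains with $F^m_{k-1}=V''$ form a tower
$\mathcal B$ of $m$ $\PP^1$-bundles over the flag variety $\Fl(V'')$. Then
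$\cX(\bs)$ is the preimage of the diagonal under the map
$(F^0,zF^m)\colon\mathcal B\to\Fl(V)^2$. We claim that this map is transverse
to the diagonal.

At a point of $\cX(\bs)$ we have $F^0_{k-1}=V'$, so $T_{F^0}\Fl(V)$ is a
quotient of $\Hom(V',V)$. An endomorphism $\zeta$ of $V$ preserving $V''$
gives a tangent vector to $\mathcal B$, whose two images differ by the class
of $\zeta|_{V'}-z\zeta z^{-1}$. It is therefore enough to show that
\[
\zeta\longmapsto\zeta z-z\zeta|_{V''}\in\Hom(V'',V)
\]
is surjective. Its source has dimension $k^2-k+1$ and its target has dimension
$k^2-k$. If $\zeta$ is in the kernel, then $\zeta e_l=z^{l-1}\zeta e_1$ for
all $l$. This vector lies in $V''$ for $l<k$, which forces
$\zeta e_1\in Ke_1$. So the kernel consists of the scalars. This proves the
claim, and with it the first statement.

The weights of $T_P\mathcal B$ are those of $T_{F^m}\Fl(V'')$ together with
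the numbers $u_{i-1}(s_i+1)-u_{i-1}(s_i)$. To obtain the weights of
$T_P\cX(\bs)$ we remove those of $T_{F^0}\Fl(V)$, which are the weights of
$T_{F^m}\Fl(V'')$ together with $-1,\dots,-(k-1)$. This leaves $a_W(P)$
positive weights. Reversing both the word and the basis of $V$ inverts the
action, and gives the count of negative weights.
\end{proof}

\subsection{Positivity of the expected dimension}

The following lemma is the key to Theorems \ref{t:main} and \ref{t:dim}. The
first paragraph of its proof is the observation behind Deodhar's distinguished
subexpressions \cite{Deodhar}. We apply it at both ends of an orbit.

\begin{lemma}\label{l:index}
Let $\xi\in E(P,Q)\subseteq\cX(\bs)$ have support $W$. Then $P,Q\subseteq W$,
and
\[
\dim_\xi E(P,Q)\ \geq\ d_W(Q)-d_W(P)\ =\ \tfrac12|P\sd Q|+|W\setminus(P\cup Q)|.
\]
\end{lemma}

\begin{proof}
As $\cX_W$ is closed and invariant, it contains $P$ and $Q$. Let
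$i\in W\setminus P$, and put $s=s_i$ and $u=u^P_{i-1}=u^P_i$. We claim that
$u(s)<u(s+1)$. The \emph{leading index} of a nonzero vector is the least $l$
such that $e_l$ occurs in it. The leading indices occurring in $F^{i-1}_j$,
and in $F^i_j$, are $u(1),\dots,u(j)$. Choose $v\in F^{i-1}_s$ and
$v'\in F^i_s$ with leading index $u(s)$ and leading coefficient $1$. Suppose
that $u(s)>u(s+1)$. Then every leading index of $F^i_{s+1}$ that exceeds
$u(s)$ occurs in $F^i_{s-1}$, and successive elimination shows that
$v-v'\in F^i_{s-1}$. This gives $F^{i-1}_s=F^i_s$, contradicting $i\in W$.

So each $i\in W\setminus P$ is counted by $a_W(P)$ and not by $d_W(P)$. Each
$i\in P$ is counted by both or by neither. Hence
$a_W(P)-d_W(P)=|W\setminus P|$. The same argument with largest indices gives
$d_W(Q)-a_W(Q)=|W\setminus Q|$. Let $n=\dim\cX_W$. Since $a_W+d_W=n$ by Lemma
\ref{l:smooth}, we get
\[
d_W(P)=\tfrac12\bigl(n-|W\setminus P|\bigr),\qquad
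d_W(Q)=\tfrac12\bigl(n+|W\setminus Q|\bigr),
\]
and the equality follows. For the inequality, note that $E(P,Q)\cap\cX_W$ is
the intersection, in the smooth variety $\cX_W$, of a cell of codimension
$d_W(P)$ and a cell of dimension $d_W(Q)$.
\end{proof}

\subsection{The determinant}\label{s:det}

Call a pair $(j,i)$ with $j\in[k]$ and $0\leq i\leq m$ a \emph{segment}. A
subset $P\subseteq[m]$ defines a permutation of the segments. The successor of
$(j,i-1)$ is $(\sigma_i(j),i)$ if $i\in P$ and $(j,i)$ otherwise, and the
successor of $(j,m)$ is $(j,0)$. This permutation is a single cycle exactly
when $P$ is a tour. The \emph{itinerary} of a tour is this cycle, written as a
sequence starting from $(k,0)$. It consists of $k$ laps, and by \eqref{e:tour}
it visits $(j,i)$ during lap $u_i^P(j)$.

\begin{lemma}\label{l:det}
Let $P,Q$ be tours with $d_W(Q)=d_W(P)+1$, where $W=P\cup Q$, and form
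$\kappa_P$ on $\cX_W$. Then condition \textup{(3)} of Definition \ref{d:step}
holds if and only if $\kappa_P(Q)\neq0$.
\end{lemma}

\begin{proof}
The line bundle $F^i_{s_i}/F^i_{s_i-1}$ has weight $u_i^{L'}(s_i)$ at $L'$. So
this function of $L'$ lies in $R^1$, as do the constants, and
$b_W(L,\cdot)\in R^{e}$ for all $e\geq d_W(L)$.

We show that these functions are linearly independent. Clearly
$b_W(L,L)\neq0$. Order the tours in $W$ lexicographically by the first
coordinates of their itineraries, and let $L'<L$. At the first difference, say
in lap $l$, the tour $L'$ visits $(s_i,i)$ and $L$ visits $(s_i+1,i)$, for
some $i\in L\sd L'\subseteq W$. Thus $u_i^{L'}(s_i)=l=u_i^L(s_i+1)$. The tour
$L$ has not visited $(s_i,i)$ earlier, because $L'$ has not. So
$u_i^L(s_i)>l$, which means that $i\in D_W(L)$. Hence $b_W(L,L')=0$, and the
functions are triangular.

By Lemma \ref{l:smooth} and Proposition \ref{p:canonical}, the $b_W(L,\cdot)$
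with $L\in\cL$ therefore form a basis of $R^{d_W(P)}$. The determinant is zero
if and only if some nonzero element of this space vanishes on
$\cL\setminus\{P\}$ and at $Q$. The elements vanishing on $\cL\setminus\{P\}$
are the multiples of $\kappa_P$.
\end{proof}

\begin{theorem}\label{t:tours}
In $\cX(\bs)$ every cover is a step, and $P\pto Q$ for every step $(P,Q)$.
Hence the steps generate the order $\pto$.
\end{theorem}

\begin{proof}
If $(P,Q)$ is a step, then Lemma \ref{l:det} and Proposition
\ref{p:canonical}(1) give a directed path from $P$ to $Q$ in $\cX_{P\cup Q}$.

Let $(P,Q)$ be a cover. By Lemma \ref{l:broken}, $E(P,Q)$ is nonempty of
dimension one. Choose a point of it, with support $W$. Every tour has
cardinality congruent to $k-1$ modulo $2$, so $|P\sd Q|\geq2$. Lemma
\ref{l:index} now forces
\[
|P\sd Q|=2,\qquad W=P\cup Q,\qquad d_W(Q)=d_W(P)+1.
\]
The chosen point lies in $\cX_W$, so $(P,Q)$ is also a cover in $\cX_W$.
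Condition (3) follows from Proposition \ref{p:canonical}(2) and Lemma
\ref{l:det}.
\end{proof}

\section{The Hilbert scheme of points in the plane}

In this section we construct a surjection from $\cX(\bs(H))$ onto $\Hc(H)$,
and prove Theorems \ref{t:main} and \ref{t:dim}. We assume that $\Hc(H)$ is
nonempty. On fixed points the construction is a refinement of the idea, due to
Loehr and Warrington \cite{LW}, of reading the boundary of a partition as an
Eulerian tour.

\subsection{The word of a Hilbert function}\label{s:word}

Choose $k\geq3$ so that, with $J=\alpha(k-2)$, we have $H(\deg x^iy^j)=0$ for
all $i\geq0$ and $j\geq J$. Theorem \ref{t:main} will show that
$\trianglerighteq$ does not depend on this choice. Let
$\Pi=[0,\beta]\times[-\alpha-1,J]$. For a lattice point $(i,j)$ put
\[
\delta(i,j)=\dim S_a-H(a),\qquad\text{where }a=\deg x^iy^j.
\]
This equals $\dim I_a$ for $I\in\Hc(H)$, so it is weakly increasing in $i$ and
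$j$.

At $(i,j)\in\Pi$ we identify $e_l$ with the Laurent monomial $x^iy^jr^{l-2}$.
Then $I_a\subseteq S_a$ become subspaces $I(i,j)\subseteq S(i,j)$ of $V$. We
have
\begin{equation}\label{e:top}
\begin{gathered}
S(i,J)=V'\ \text{ for }i<\beta,\qquad S(\beta,J)=V,\\
S(\beta,j)=V''\ \text{ for }J-\alpha\leq j<J,
\end{gathered}
\end{equation}
and $H$ vanishes in these degrees. Also $S(i,j)=0$ along the bottom of $\Pi$,
and whenever $i<\beta$ and $j<0$.

List the unit squares of $\Pi$ column by column from left to right, and from
top to bottom within each column. Say there are $\nu$ of them. Let $p_n$,
$p_n'$ and $q_n$ be the lower left, lower right and upper right corners of the
$n$th square. Let $\gamma_0$ be the lattice path along the left and top sides
of $\Pi$, and obtain $\gamma_n$ by moving $\gamma_{n-1}$ across the $n$th
square. Then $\gamma_\nu$ runs along the bottom and right sides.

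\begin{definition}
The word $\bs(H)$ is the concatenation of $\nu$ blocks. With $a=\delta(p_n)$
and $b=\delta(q_n)$, the $n$th block is
\[
(a+1),\ (a+2,a+1),\ \dots,\ (b-1,\dots,a+1),
\]
and it is empty if $b\leq a+1$. Let $i_n$ be the total length of the first $n$
blocks. For a tour $P$, the monomial ideal $\mu(P)$ is given as follows. If
$(i,j)$ lies on $\gamma_n$, then
\[
x^iy^jr^{l-2}\in\mu(P)\iff l\in\{u^P_{i_n}(1),\dots,u^P_{i_n}(\delta(i,j))\}.
\]
In degrees not represented in $\Pi$ it agrees with $S$.
\end{definition}

The $n$th block is a reduced word for the longest permutation of
$\{a+1,\dots,b\}$. By the surjectivity of the Bott--Samelson map, two complete
flags are the ends of a chain of this type if and only if they agree in all
dimensions $\leq a$ and $\geq b$.

\begin{proposition}\label{p:surj}
There is a surjective $G$-equivariant morphism
$\pi\colon\cX(\bs(H))\to\Hc(H)$ with $\pi(P)=\mu(P)$ for every tour $P$. In
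particular $\mu$ is well defined.
\end{proposition}

\begin{proof}
Given a point of $\cX(\bs(H))$, set $F(p)=F^{i_n}_{\delta(p)}$ for
$p\in\gamma_n$. A point $p$ on both $\gamma_{n-1}$ and $\gamma_n$ has
$\delta(p)\leq\delta(p_n)$ or $\delta(p)\geq\delta(q_n)$, so $F(p)$ does not
depend on $n$. Adjacent points of $\Pi$ lie on a common path, so $F(i,j)$
increases with $i$ and $j$. The equations of $\cX(\bs(H))$ give
\begin{equation}\label{e:glue}
F(\beta,J-\alpha)=V'',\qquad F(0,j+\alpha)=zF(\beta,j)\ \text{ for }j\leq J-\alpha.
\end{equation}
Comparing dimensions, we see that $F(p)=S(p)$ at all the points in
\eqref{e:top}.

Each degree has a unique representative $(i,j)$ with $0\leq i<\beta$. Define a
graded subspace $I$ of $K[x^{\pm1},y^{\pm1}]$ by taking $F(i,j)$ if
$(i,j)\in\Pi$, and the graded piece of $S$ otherwise. The vector $e_l$ at
$(\beta,j)$ is the same Laurent monomial as $e_{l+1}$ at $(0,j+\alpha)$. So by
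the previous paragraph, $I$ is also given by $F(\beta,j)$ along the right side
of $\Pi$, and $I$ is closed under multiplication by $x$ and $y$. It agrees
with $S$ in all but finitely many degrees. For $g\in I$ we thus have
$x^eg,y^eg\in S$ for large $e$, whence $g\in S$. So $I$ is an ideal of $S$
with Hilbert function $H$. Its graded pieces are members of the flags, so this
defines an equivariant morphism $\pi$, which sends $P$ to $\mu(P)$.

Conversely, let $I\in\Hc(H)$. Choose a complete flag $F'$ containing $I(p)$
for all $p\in\gamma_\nu$. Then $F'_{k-1}=V''$, and the flag $F^0=zF'$ contains
$I(p)$ for all $p\in\gamma_0$. Obtain $F^{i_n}$ from $F^{i_{n-1}}$ by
replacing the part between $I(p_n)$ and $I(q_n)$ with a maximal sequence of
subspaces through $I(p'_n)$. If the square is in the last column, use the
members of $F'$ between $I(p'_n)$ and $I(q_n)$. Later squares do not change
these, so $F^{i_\nu}=F'$. Joining consecutive flags by chains of the types of
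the blocks gives a point of $\pi^{-1}(I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} and Corollary \ref{c:char}]
Let $I\in E(M,N)$, and choose $\xi\in\pi^{-1}(I)$. Then $\mu(\xi_0)=M$ and
$\mu(\xi_\infty)=N$, and by Theorem \ref{t:tours} a sequence of steps leads
from $\xi_0$ to $\xi_\infty$. Hence $M\trianglerighteq N$. An edge over any
field is an edge over its algebraic closure, so this proves (1).

By Theorem \ref{t:tours}, each step is realized by a directed path in
$\cX(\bs(H))$. The map $\pi$ sends each edge of this path to an edge or to a
fixed point. This proves (2). Thus $\trianglerighteq$ is the partial order
$\pto$ of $\Hc(H)$, and (3) is Lemma \ref{l:broken}(2).

The first claim of the corollary follows. An edge from $M$ to $N$ gives
$N\in\overline{C_\prec(M)}$. Conversely, if $\overline{C_\prec(M)}$ meets
$C_\prec(N)$, then it contains $N$, and $M\pto N$ by Lemma \ref{l:broken}(1).
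\end{proof}

\subsection{The dimension of an edge-scheme}

\begin{lemma}\label{l:block}
For tours $P,Q$ of $\bs(H)$ we have $\tau(\mu(P),\mu(Q))\leq\frac12|P\sd Q|$.
\end{lemma}

\begin{proof}
For $n=1,\dots,\nu$ in turn, attach to the segment $(j,i_n)$ the label
``south'' if $\delta(p_n)<j\leq\delta(p'_n)$, and ``east'' if
$\delta(p'_n)<j\leq\delta(q_n)$. Each segment thus carries a word that does
not depend on $P$. We claim that the labels along the itinerary of $P$ spell
the boundary word of $\mu(P)$, apart from its two infinite tails.

Draw the boundary as the curve separating the exponents of the monomials of
$\mu(P)$ from the other points of $\ZZ^2$. For $l\in[k]$, the translate
$\gamma_n+(l-2)\bc$ crosses it along exactly one unit edge $\varepsilon(l,n)$.
This is the translate of the edge $pp'$ of $\gamma_n$ with
$\delta(p)<j\leq\delta(p')$, where $(j,i_n)$ is visited in lap $l$. If the
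$n$th square gives this segment no label, then
$\varepsilon(l,n)=\varepsilon(l,n-1)$. Otherwise the boundary enters the
translated square through $\varepsilon(l,n-1)$ and leaves it through
$\varepsilon(l,n)$, in the direction of the label. Moreover
$\varepsilon(l,\nu)=\varepsilon(l+1,0)$ for $l<k$. The edges
$\varepsilon(1,0)$ and $\varepsilon(k,\nu)$ cross the tails along the $y$-axis
and the $x$-axis. This proves the claim.

The rest is the classical exchange argument for Eulerian tours. Changing
whether $i$ belongs to a set exchanges the successors of $(s_i,i-1)$ and
$(s_i+1,i-1)$, which splits one cycle or merges two. Changing $P$ at some
$i\in P\sd Q$ gives two cycles. Since $Q$ has only one, some other
$i'\in P\sd Q$ has its two segments on different cycles, and changing at $i'$
as well gives a tour. The two pairs of segments alternate along the itinerary
of $P$, so the new itinerary differs from it by a block interchange. The lemma
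follows by induction on $|P\sd Q|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim}]
Let $Z$ be a component of $E(M,N)$, and let $I\in Z$ lie on no other
component. Choose $\xi\in\pi^{-1}(I)$ with $\wt(\xi_\infty)-\wt(\xi_0)$
minimal, and put $P=\xi_0$ and $Q=\xi_\infty$. By Lemma \ref{l:broken}(1) and
this minimality, $\pi^{-1}(I)\cap E(P,Q)$ is closed in $\cX(\bs(H))$. It is
also affine, so it is finite.

By Lemmas \ref{l:index} and \ref{l:block}, some component $Z'$ of $E(P,Q)$
through $\xi$ has dimension at least $\tau(M,N)$. The map $\pi$ sends $Z'$
into $Z$ and has a finite nonempty fiber over $I$. Hence
$\dim Z\geq\dim Z'$. The last statement follows from Theorem \ref{t:main}(3).
\end{proof}

\section{Examples}\label{s:examples}

In this section we give two small examples and then prove Theorem
\ref{t:sharp}. We write $X=x^\beta$ and $Y=y^\alpha$, so that $r=X/Y$.

\subsection{Two small examples}

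\begin{example}
Let $k=2$ and $\bs=(1,1,1,1)$, so that $\cX(\bs)=(\PP^1)^3$. A tour is a
subset of odd size, and we record it by the string $u_1(1)u_2(1)u_3(1)$. The
pair $(\{1\},\{2\})=(111,211)$ is a step, with matrix $(1)$. The pair
$(P,Q)=(\{1,2,3\},\{2,3,4\})=(121,212)$ satisfies conditions (1) and (2) of
Definition \ref{d:step}. However $b_W(P,L')=u_2^{L'}(1)-1$ vanishes on all the
columns $111,211,112,212$. So condition (3) fails, and indeed there is no
directed path from $121$ to $212$.
\end{example}

\begin{example}\label{ex:Q}
In the standard grading let $M=\langle y^2,x^5\rangle$ and
$N=\langle x^2,y^5\rangle$. Their standard monomials of degree five are $x^4y$
and $xy^4$. The $y$-exponent of this standard monomial weakly increases along
edges. For every other monomial ideal with the same Hilbert function it is $0$
or $5$, so a directed path from $M$ to $N$ is a single edge. By
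\cite[Example 2.11]{HM} this edge exists over $\mathbb R$ and not over $\QQ$.
Thus $M$ covers $N$, but there is no directed path over $\QQ$.
\end{example}

\subsection{Arrow maps without a directed path}

We prove Theorem \ref{t:sharp}(1). Let $\deg x=2$ and $\deg y=3$, so $X=x^3$
and $Y=y^2$. We start with
\[
M'=\langle x^{12},x^{11}y,x^{10}y^2,x^9y^3,y^4\rangle,\qquad
N'=\langle x^6,x^4y^6,x^2y^7,y^8\rangle.
\]
These agree with $\langle Y^2\rangle$ and $\langle X^2\rangle$ in degrees at
most $23$, and with $S$ in degrees at least $26$. The remaining standard
monomials are as follows.
\[
\begin{array}{c|c|c|c}
\text{degree}&\text{monomials}&\text{standard for }M'&\text{standard for }N'\\ \hline
24&X^iY^{4-i}&i=3&i=1\\
25&x^2yX^iY^{3-i}&i=2&i=1
\end{array}
\]
So they have the same Hilbert function $H'$. Let $f'$ be the bijection from
the monomials of $M'$ to those of $N'$ that preserves the degree, and the
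order within each degree. Its arrows have length $2$ in degrees at most $23$,
at most $1$ in degrees $24$ and $25$, and $0$ after that. No monomial has
degree one, so $f'$ is an arrow map.

\begin{lemma}\label{l:nopath}
Over no field is there a directed path from $M'$ to $N'$.
\end{lemma}

\begin{proof}
Suppose that $I$ gives the first edge of such a path. Then $I$ contains a form
$Y^2+aXY+bX^2$, and $I_{24}$ and $I_{25}$ are the kernels of functionals
$(\phi_0,\dots,\phi_4)$ and $(\psi_0,\dots,\psi_3)$, indexed as in the table.
Both sequences satisfy the recurrence $\phi_i+a\phi_{i+1}+b\phi_{i+2}=0$.

The standard monomials of $\inn_\prec I$ and $\inn_{\prec^{\opp}}I$ are at the
last and the first nonzero entry of the functional. So we may assume that
$(\phi_3,\phi_4)=(\psi_2,\psi_3)=(1,0)$, and the recurrence gives
$\psi_0=a^2-b$ and $\phi_0=2ab-a^3$. The index of the standard monomial weakly
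decreases along every edge and ends at $1$, so $\phi_0=\psi_0=0$. Hence
$a=b=0$ and $I=M'$, a contradiction.
\end{proof}

We now modify the pair so that the second arrow map exists as well. Let $B$ be
generated by the monomials of degree at least $100$, and put
\[
M=Y^4M'+B,\qquad N=X^4N'+B.
\]
The map that sends $Y^4m$ to $X^4f'(m)$ in degrees below $100$, and is the
identity on $B$, is an arrow map from $M$ to $N$.

\begin{lemma}
For every $\mathfrak q=\langle x^{r_1},y^{r_2}\rangle\subseteq M\cap N$ there
is an arrow map from $(\mathfrak q:M)$ to $(\mathfrak q:N)$.
\end{lemma}

\begin{proof}
Let $g(s)=sr^{-\ell(s)}$ be the bijection from the standard monomials of $M$
to those of $N$ that preserves the degree, and the order within each degree.
Put $\omega=x^{r_1-1}y^{r_2-1}$. The monomials of $(\mathfrak q:M)$ are those
of $\mathfrak q$ and the $\omega/s$ with $s\notin M$. We fix the former, and
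send $\omega/s$ to $\omega/g(s)$. This is an arrow map provided that
$\ell\geq0$, and that $\ell(s)\leq\ell(s')$ whenever $s\mid s'$ or
$g(s)\mid g(s')$.

For a Laurent monomial $v$ let
\[
A(v)=|\{j\geq1:vr^{-j}\in M\}|,\qquad C(v)=|\{j\geq1:vr^j\in N\}|.
\]
Both weakly increase when $v$ is multiplied by a monomial. We claim that for a
standard monomial $s$ of $M$ and an integer $e\geq0$,
\begin{equation}\label{e:length}
\ell(s)\geq e\iff\min\bigl(A(s),C(sr^{-e})\bigr)\geq e.
\end{equation}
Both sides fail unless $sr^{-e}\in S$, so assume this, and let
$n=\dim M_{\deg s}$. Order each degree by the exponent of $x$. Comparing the
number of standard monomials of $M$ up to $s$ with that of $N$ up to
$sr^{-e}$, we find that $\ell(s)\geq e$ if and only if
$A(s)+C(sr^{-e})-n\geq e$. If $Y^4\nmid s$, then $A(s)=n$. Otherwise
$s/Y^4\notin M'$, so $X^4\nmid s$ and $C(sr^{-e})=n$. This proves
\eqref{e:length}.

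It follows that $\ell\geq0$, and that $\ell(s)\leq\ell(s')$ if $s\mid s'$. The
case $g(s)\mid g(s')$ is symmetric, using $Y^4\in N'$ in place of $X^4\in M'$.
\end{proof}

It remains to show that there is no directed path from $M$ to $N$. Consider a
monomial ideal $hL'+B$, where $h$ is a monomial of degree $24$ and
$L'\in\Hc(H')$. The minimal generators of $L'$ have degree at most $28$, so
the least common multiples of pairs of minimal generators of $hL'$ have degree
at most $80$. In particular $hL'+B$ determines $h$ and $L'$.

Let $I$ give an edge starting at $hL'+B$. By Buchberger's criterion, the
elements of $I$ of degree below $100$ generate an ideal with initial ideal
$hL'$. Write this ideal as $\tilde hI'$, where $\tilde h$ is the greatest
common divisor of its elements. Then $I'$ has finite colength, so
$\inn_\prec\tilde h=h$ up to a scalar and $\inn_\prec I'=L'$. The edge ends at
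$\inn_{\prec^{\opp}}(\tilde h)\inn_{\prec^{\opp}}(I')+B$, which has the same
form. By induction, a directed path from $M$ to $N$ would give one from $M'$
to $N'$, contradicting Lemma \ref{l:nopath}. By Theorem \ref{t:main}(2), this
proves Theorem \ref{t:sharp}(1).

\subsection{Three variables}

We prove Theorem \ref{t:sharp}(2). Let $n=p^2+p+1$, and let $\zeta$ generate
$\mathbb F_{p^3}^*$. List as $\Theta_0,\dots,\Theta_g$ the three-element
subsets $\Theta\subseteq\{0,\dots,n\}$ for which the $\zeta^i$ with
$i\in\Theta$ are linearly dependent over $\mathbb F_p$. The next lemma
combines Singer's cyclic model of the projective plane with von Staudt's
construction of the integers.

\begin{lemma}\label{l:singer}
Let $\chi\neq u^3$ be a monic cubic in $K[u]$. Suppose that for every $h$ the
$u^i$ with $i\in\Theta_h$ are linearly dependent in $K[u]/(\chi)$. Then $K$
has characteristic $p$.
\end{lemma}

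\begin{proof}
Since $\zeta^n\in\mathbb F_p$, the sets $\{0,1,n\}$ and $\{0,2,n\}$ are on the
list. So $u^n$ is a scalar in $K[u]/(\chi)$, and it is nonzero because
$\chi\neq u^3$. Thus $[\zeta^i]\mapsto[u^i]$ defines a map $\theta$ from the
projective plane $\PP(\mathbb F_{p^3})$ to $\PP(K[u]/(\chi))$ that preserves
collinearity. Its image spans the plane and is one orbit under multiplication
by $u$.

Suppose that the image has no four points in general position. Then all but
one of its points are collinear, and by transitivity it has exactly three
points. So $\theta$ has three fibers of size $n/3$, and each of the $n$ lines
meets at most two of them. Counting pairs of points in different fibers gives
$n^2/3\leq n(p+1)^2/4$. This says $(p-1)^2\leq0$, which is false.

So four points have images in general position, and they are then in general
position themselves. Choose affine coordinates in both planes in which they
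are $(0,0),(1,0),(0,1),(1,1)$. From these we construct the points at infinity
in the directions $(1,0)$, $(0,1)$ and $(1,-1)$. We then construct $(j+1,0)$
from $(j,1)$, and $(j+1,1)$ from $(j+1,0)$. Over any field, each new point is
the intersection of two distinct lines, each spanned by two distinct earlier
points. Hence $\theta(j,0)=(j,0)$ for all $j\geq0$. Taking $j=p$ shows that
$p=0$ in $K$.
\end{proof}

Choose coprime $\alpha,\beta>g$, and grade the polynomial ring in $x,y,w$ by
$\ZZ^3/\ZZ\bc$ with $\bc=(\beta,-\alpha,0)$. Edges are directed as before, by
term orders with $X\prec Y$ and $Y\prec^{\opp}X$. For $0\leq h\leq g$ and
$0\leq i\leq n$ put $m_{h,i}=x^hy^{g-h}X^{n-i}Y^i$. For fixed $h$ these are
all the monomials of one degree, and no $m_{h,i}$ divides another. Let
$\chi_0$ be the minimal polynomial of $\zeta$, and let $e$ exceed the total
degree of every $m_{h,i}$. In $\mathbb F_p[x,y,w]$ set
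\[
\mathfrak a=\langle m_{h,i}:0\le h\le g,\ i\in\Theta_h\rangle,\qquad
I=\mathfrak a+\langle wX^3\chi_0(Y/X),\,w^2\rangle+\langle x,y\rangle^e.
\]
Let $H$ be the Hilbert function of $I$, and let $M=\inn_\prec I$ and
$N=\inn_{\prec^{\opp}}I$. In the degree of $wY^3$ these two ideals are spanned
by $wY^3$ and $wX^3$ respectively. So $I$ gives an edge from $M$ to $N$ over
every field of characteristic $p$. In the degree of $wm_{h,0}$, the quotient
by $I$ is $\mathbb F_{p^3}$ modulo the span of the $\zeta^i$ with
$i\in\Theta_h$. Hence $H$ is positive in these degrees.

Now suppose that there is a directed path from $M$ to $N$ over a field $K$. In
a degree where $M$ and $N$ agree, its image in the Grassmannian is a closed
directed path, which is constant by Section \ref{s:paths}. So every ideal
along the path contains $\mathfrak a$. Let $I'$ give the first edge along
which the degree of $wY^3$ is not constant. Then $I'$ contains $wX^3\chi(Y/X)$
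for a monic cubic $\chi\neq u^3$. In the degree of $wm_{h,0}$, the quotient by
$I'$ is nonzero, and it is a quotient of $K[u]/(\chi)$ in which the $u^i$ with
$i\in\Theta_h$ vanish. These three elements are therefore linearly dependent.
By Lemma \ref{l:singer}, $K$ has characteristic $p$. This completes the proof
of Theorem \ref{t:sharp}.

\end{document}
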